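\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\numberwithin{equation}{section}

\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Rich translation-invariant subspaces and semi-Riesz sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varLambda$ be a set of characters of an infinite, compact abelian group
$G$ with dual group $\varGamma$. By a theorem of S.~L\"ucking, richness of
$C_\varLambda(G)$ in $C(G)$ is equivalent to
$\varGamma \setminus \varLambda^{-1}$ being a semi-Riesz set.

We deduce both implications in a few lines from the definition of a rich
subspace. No result on narrow operators or on the Daugavet property is used,
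and $G$ need not be metrizable. We also give a direct proof of L\"ucking's
result that richness passes from $L^1_\varLambda(G)$ to $C_\varLambda(G)$.
\end{abstract}

\subjclass[2020]{Primary 46B04; secondary 43A46}
\keywords{Daugavet property; narrow operator; rich subspace; semi-Riesz set}
\maketitle

\section{Introduction}

The equation
\begin{equation*}
    \norm{\mathrm{Id} + T} = 1 + \norm{T}
\end{equation*}
is named after I.\,K.~Daugavet \cite{Daugavet}, who established it in 1963 for
compact operators on $C[0,1]$. A Banach space on which it holds for all
operators of rank one has the \emph{Daugavet property}. The systematic study of
these spaces was begun by V.\,M.~Kadets, R.\,V.~Shvidkoy, G.\,G.~Sirotkin, and
D.~Werner \cite{KSSW}; see \cite{KMRW} for a recent account. The basic examples
are $C(K)$ for a compact space $K$ without isolated points and $L^1$ over a
non-atomic measure.

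The property does not pass to arbitrary subspaces, but it passes to \emph{rich}
ones. These were defined by V.\,M.~Kadets and M.\,M.~Popov \cite{KP} in
$C[0,1]$ and $L^1[0,1]$, and in general by V.\,M.~Kadets, R.\,V.~Shvidkoy, and
D.~Werner \cite{KSW}.

Now let $G$ be an infinite, compact abelian group with dual group $\varGamma$.
For $\varLambda \subset \varGamma$, denote by $C_\varLambda(G)$,
$L^1_\varLambda(G)$, and $M_\varLambda(G)$ the spaces of continuous functions,
integrable functions, and measures whose Fourier transforms vanish off
$\varLambda$. One calls $\varLambda$ a \emph{semi-Riesz set}, if no member of
$M_\varLambda(G)$ has an atom. D.~Werner \cite[Theorem~3.7]{Werner} obtained
the Daugavet property for $C_\varLambda(G)$ whenever
$\varGamma \setminus \varLambda^{-1}$ is a semi-Riesz set. S.~L\"ucking
\cite[Corollary~4.13]{Luecking} then proved that this condition is necessary
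and sufficient for $C_\varLambda(G)$ to be rich in $C(G)$, and that it is
necessary for $L^1_\varLambda(G)$ to be rich in $L^1(G)$
\cite[Theorem~4.14]{Luecking}.

The proofs known to us are those of \cite{Luecking}, and they depend on the
structure theory of narrow operators. Sufficiency is derived from Werner's
theorem, a perturbation argument, and the description of rich subspaces by the
Daugavet property of larger subspaces \cite[Section~5]{KSW}. Necessity starts
from the description of narrow operators on $C(K)$ by functions with small
support \cite[Theorems~3.5 and~3.7]{KSW}, which requires an inductive
construction. These functions are made non-negative by \cite[Lemma~1.4]{KP}
and are then used to show that point evaluations span $L$-summands of
$C_\varLambda(G)^*$. A second, shorter proof in \cite{Luecking} is restricted
to metrizable groups. It uses the same two results together with the theory of
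vanishing points \cite[Lemmas~1.6 and~1.7]{KP}.

We are going to prove L\"ucking's characterization in full generality
(Corollary~\ref{CorC}) without any of these tools. For sufficiency, we apply
Mazur's theorem to one face of the unit ball. For necessity, we use a measure
with an atom to write down two functions that violate the definition of
richness. The result on $L^1(G)$ will be obtained in the same way
(Theorem~\ref{TheoL1}). The results of \cite{Luecking} on products and
quotients are not treated here.

\section{Preliminaries}

All spaces are complex. We write $S_X$ for the unit sphere of a Banach space
$X$, $d(u,Y)$ for the distance from $u$ to a subspace $Y$, and $\mathbb T$ for
the unit circle. The group $G$ is written additively and has identity $e_G$ and
normalized Haar measure $m$. As $G$ is infinite, points are $m$-null sets.
Non-empty open sets have positive measure and are therefore uncountable.

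The space $M(G)$ of regular Borel measures is identified with $C(G)^*$ through
$\int_G u \,d\mu$, and $\hat\mu(\gamma) = \int_G \overline\gamma \,d\mu$ for
$\gamma \in \varGamma$. We use the standard fact that the linear span of
$\varLambda$ is dense in $C_\varLambda(G)$ and in $L^1_\varLambda(G)$; this
follows by convolving with an approximate unit of trigonometric polynomials
\cite[Theorem~33.12]{HR}. Since
$\int_G \gamma \,d\mu = \hat\mu(\gamma^{-1})$, it yields
\begin{equation}
    \label{EquAnnihilator}
    C_\varLambda(G)^\perp = M_{\varGamma \setminus \varLambda^{-1}}(G).
\end{equation}

\section{Rich subspaces}

We work with the definition from \cite{KSW} that is used in \cite{Luecking},
namely that the quotient map is narrow. Written out, it reads as follows.
\begin{definition}
    Let $Y$ be a closed subspace of a Banach space $X$ with the Daugavet
    property. Then $Y$ is \emph{rich} in $X$, if for all $f, g \in S_X$,
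    $x^* \in X^*$, and $\varepsilon > 0$ some $h \in S_X$ satisfies
    \begin{equation}
        \label{EquRich}
        \norm{f + h} \geq 2 - \varepsilon
        \quad \text{and} \quad
        d(g - h, Y) + |x^*(g - h)| \leq \varepsilon.
    \end{equation}
\end{definition}

Let us begin with sufficiency. The idea of turning the absence of an atom into
a norm estimate by convexity belongs to the theory of vanishing points; see
\cite[Lemma~1.7]{KP} and \cite[Section~4]{BKSSW}. Convex combinations like
$h_O$ below occur in the proof of \cite[Theorem~3.7]{KSW}. We apply the idea to
the subspace and the functional simultaneously, which gives \eqref{EquRich} in
one step.
\begin{prop}
    \label{PropSufficient}
    Suppose that $\varGamma \setminus \varLambda^{-1}$ is a semi-Riesz set.
    Then $C_\varLambda(G)$ is rich in $C(G)$.
    \begin{proof}
        Fix $f, g \in S_{C(G)}$, $\lambda \in M(G)$, and $\varepsilon > 0$.
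        The open set $\{|f| > 1 - \varepsilon\}$ is uncountable, so it
        contains a point $x$ with $\lambda(\{x\}) = 0$. Choose
        $a \in \mathbb T$ with $|f(x) + a| = |f(x)| + 1$. The set
        \begin{equation*}
            F = \{ h \in S_{C(G)} : h(x) = a \}
        \end{equation*}
        is convex, and $\norm{f + h}_\infty \geq 2 - \varepsilon$ for all
        $h \in F$. Define
        \begin{equation*}
            T : C(G) \rightarrow
            \bigl(C(G)/C_\varLambda(G)\bigr) \oplus_1 \mathbb C,
            \quad T(u) = \Bigl([u], \int_G u \,d\lambda\Bigr).
        \end{equation*}
        The second condition in \eqref{EquRich} says that
        $\norm{T(g - h)} \leq \varepsilon$. So we have to show that $T(g)$
        lies in the closure of the convex set $T[F]$, and by Mazur's theorem
        the weak closure suffices.

        For each open neighborhood $O$ of $x$, take a continuous
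        $\varphi_O : G \rightarrow [0,1]$ that equals $1$ at $x$ and vanishes
        off $O$. Then $h_O = (1 - \varphi_O) g + a \varphi_O$ belongs to $F$.
        Every $\mu$ in the range of $T^*$ lies in
        $C_\varLambda(G)^\perp + \mathbb C \lambda$, so $\mu(\{x\}) = 0$ by
        \eqref{EquAnnihilator} and the hypothesis. By regularity,
        \begin{equation*}
            \Bigl| \int_G (g - h_O) \,d\mu \Bigr| \leq 2 |\mu|(O)
            \longrightarrow 0
        \end{equation*}
        along the directed set of these neighborhoods. Thus
        $T(h_O) \longrightarrow T(g)$ weakly.
    \end{proof}
\end{prop}

For the converse, we borrow the opening step of L\"ucking's argument for
$L^1(G)$, which builds on work of G.~Godefroy, N.\,J.~Kalton, and D.~Li
\cite[Proposition~III.10]{GKL} and of N.\,J.~Kalton \cite{Kalton}.

Suppose that some measure in $M_{\varGamma \setminus \varLambda^{-1}}(G)$ has
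an atom. This space is translation-invariant, so after translating and scaling
we find in it a measure
\begin{equation*}
    \mu = \delta_{e_G} + \nu \quad \text{with} \quad \nu(\{e_G\}) = 0.
\end{equation*}
In particular, $\norm{\mu} = 1 + \norm{\nu}$. The convolution operator
\begin{equation}
    \label{EquR}
    R(u)(x) = \int_G u(x + y) \,d\mu(y) = u(x) + \int_G u(x + y) \,d\nu(y)
\end{equation}
has norm at most $\norm{\mu}$ on $C(G)$ and on $L^1(G)$, and
$R(\gamma) = \hat\mu(\gamma^{-1}) \gamma = 0$ for $\gamma \in \varLambda$.
Hence $R$ vanishes on $Y = C_\varLambda(G)$ and on $Y = L^1_\varLambda(G)$,
and in the respective norms
\begin{equation}
    \label{EquDistance}
    \norm{R(u)} \leq \norm{\mu} \, d(u, Y).
\end{equation}
The next two proofs show that \eqref{EquRich} cannot always be fulfilled for
$\varepsilon = \frac{1}{4\norm{\mu}}$. In the first one, $f$ serves only to
locate a point where $h$ is large, as in \cite[Theorem~3.5]{KSW}. Because $g$
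is chosen to almost norm $\mu$, no iteration is needed.
\begin{theo}
    \label{TheoNecessary}
    Suppose that $C_\varLambda(G)$ is rich in $C(G)$. Then
    $\varGamma \setminus \varLambda^{-1}$ is a semi-Riesz set.
    \begin{proof}
        Assume the contrary and take $\mu$, $\nu$, $R$, and $\varepsilon$ as
        above. Since $\norm{\mu} > \norm{\nu}$, there is $g \in S_{C(G)}$ with
        $\Re \int_G g \,d\mu > \norm{\nu}$. So the open set
        \begin{equation*}
            O = \{ x \in G : \Re R(g)(x) > \norm{\nu} \}
        \end{equation*}
        contains $e_G$. Pick a continuous $f : G \rightarrow [-1,0]$ that
        equals $-1$ at $e_G$ and vanishes off $O$, and let $h \in S_{C(G)}$
        satisfy \eqref{EquRich} with $x^* = 0$.

        As $2 - \varepsilon \geq \frac 74 > \sqrt 3$, there is $x \in G$ with
        \begin{equation*}
            3 \leq |f(x) + h(x)|^2 \leq 2 + 2 f(x) \Re h(x).
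        \end{equation*}
        This forces $x \in O$ and $\Re h(x) \leq -\frac 12$. Hence
        $\Re R(g)(x) > \norm{\nu}$, whereas
        $\Re R(h)(x) \leq \norm{\nu} - \frac 12$ by \eqref{EquR}. Now
        \eqref{EquDistance} gives the contradiction
        \begin{equation*}
            \tfrac 12 < \Re R(g - h)(x)
            \leq \norm{\mu} \, d(g - h, C_\varLambda(G))
            \leq \norm{\mu} \varepsilon = \tfrac 14. \qedhere
        \end{equation*}
    \end{proof}
\end{theo}

Proposition~\ref{PropSufficient} and Theorem~\ref{TheoNecessary} together are
L\"ucking's characterization.
\begin{cor}
    \label{CorC}
    For every infinite, compact abelian group $G$ and every
    $\varLambda \subset \varGamma$, the following are equivalent:
    \begin{enumerate}
        \item[(i)] $C_\varLambda(G)$ is rich in $C(G)$.
        \item[(ii)] $\varGamma \setminus \varLambda^{-1}$ is a semi-Riesz set.
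    \end{enumerate}
\end{cor}
Since rich subspaces have the Daugavet property \cite[Theorem~5.2]{KSW},
Werner's theorem, an ingredient of the original proof, now becomes a
consequence.

Let us turn to $L^1(G)$. In \cite{Luecking}, a set on which the convolution
operator is bounded from below is found by means of a sequence of partitions
of $G$ and Radon-Nikod\'ym derivatives, and the description of narrow operators
by balanced peaks is then invoked. In fact, every small neighborhood of $e_G$
is such a set, and its normalized indicator function already violates
\eqref{EquRich}.
\begin{theo}
    \label{TheoL1}
    Suppose that $L^1_\varLambda(G)$ is rich in $L^1(G)$. Then
    $\varGamma \setminus \varLambda^{-1}$ is a semi-Riesz set.
    \begin{proof}
        Assume the contrary and take $\mu$, $\nu$, $R$, and $\varepsilon$ as
        above. By regularity, $e_G$ has an open neighborhood $O$ with
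        $|\nu|(O - O) \leq \frac 12$. If $u \in L^1(G)$ vanishes off $O$ and
        $x \in O$, only points $y \in O - O$ contribute to the last integral
        in \eqref{EquR}. So Fubini's theorem yields
        \begin{equation}
            \label{EquLocal}
            \norm{R(u)}_1 \geq \int_O |R(u)| \,dm
            \geq \norm{u}_1 - |\nu|(O - O) \norm{u}_1
            \geq \tfrac 12 \norm{u}_1.
        \end{equation}

        Set $g = \chi_O / m(O)$, $f = -g$, and $x^*(w) = \int_O w \,dm$, and
        let $h \in S_{L^1(G)}$ satisfy \eqref{EquRich}. Write $g - h = u + v$
        with $u = \chi_O (g - h)$ and $v = -\chi_{G \setminus O} h$. From
        $\int_O |h| \,dm \geq |x^*(h)| \geq 1 - \varepsilon$ we get
        $\norm{v}_1 \leq \varepsilon$. Together with
        $\norm{g - h}_1 \geq 2 - \varepsilon$, this gives
        $\norm{u}_1 \geq 2 - 2\varepsilon$. By \eqref{EquDistance} and
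        \eqref{EquLocal},
        \begin{equation*}
            \tfrac 14 = \norm{\mu} \varepsilon \geq \norm{R(g - h)}_1
            \geq \tfrac 12 \norm{u}_1 - \norm{\mu} \norm{v}_1
            \geq 1 - \varepsilon - \tfrac 14 \geq \tfrac 12,
        \end{equation*}
        which is absurd.
    \end{proof}
\end{theo}
Combining this with Proposition~\ref{PropSufficient}, we recover
\cite[Corollary~4.15]{Luecking}.
\begin{cor}
    Richness of $L^1_\varLambda(G)$ in $L^1(G)$ implies richness of
    $C_\varLambda(G)$ in $C(G)$.
\end{cor}
As L\"ucking points out, the set $\varLambda = \mathbb N \subset \mathbb Z$
shows that this implication cannot be reversed.

\end{document}
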